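\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\title{Expanders and sharply transitive subsets of \( \SL_2(q) \)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
	Using the expansion of normal Cayley graphs, we prove that \( \SL_2(q) \) has a subset which is sharply transitive on nonzero vectors
	only for \( q = 2, 3, 5, 7, 11 \). This settles the existence problem for maximal partial ovoids of size \( q^2 - 1 \) in the quadrangle \( Q(4,q) \).
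	Over a prime field much more is true. Every uniformly transitive subset of \( \SL_2(p) \) contains at least \( 1/40 \) of the group,
	and for \( p \geq 13 \) every partial ovoid of \( Q(4,p) \) with more than \( p^2 - \sqrt{p}/30 \) points lies in an elliptic quadric.
	It follows that the smallest Clifford \( 2 \)-designs in prime dimension \( p \) have size of order \( p^5 \).
\end{abstract}

\section{Introduction}

Many existence questions of finite geometry ask whether a given permutation group contains a sharply transitive subset, see~\cite{mullerNagy}.
For two-dimensional linear groups the setting is the following. Given a positive integer \( \lambda \), we call \( A \subseteq \GL_2(q) \)
\emph{\( \lambda \)-uniform} if
\[ |\{ a \in A \mid av = w \}| = \lambda \text{ for all nonzero } v, w \in \F_q^2. \]
Such a set has \( \lambda(q^2-1) \) elements. The \( 1 \)-uniform sets are called \emph{sharply transitive}.
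They are abundant in \( \GL_2(q) \), where they describe translation planes. Inside \( \SL_2(q) \) they appear to be very rare, and the problem is to decide when they exist.

This problem is best known in a geometric form. A \emph{partial ovoid} of the parabolic quadric \( Q(4,q) \) is a set of points, no two of which lie on a line of the quadric.
It has at most \( q^2+1 \) points, and is an \emph{ovoid} in the case of equality. Maximal partial ovoids of size \( q^2-1 \) correspond to
sharply transitive subsets of \( \SL_2(q) \), see De Winter and Thas~\cite{deWinterThas} and Coolsaet, De Beule and Siciliano~\cite{cds}.
Examples are known for \( q = 2, 3, 5, 7, 11 \), where \( \SL_2(q) \) has a subgroup of order \( q^2-1 \).
Even \( q > 2 \) are excluded by a theorem of Brown, De Beule and Storme~\cite{bds}, and proper powers of odd primes were excluded by De Beule and G\'acs~\cite{deBeuleGacs}.
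For prime \( q \), De Beule~\cite{deBeule} determined the hyperplane intersection numbers of such a partial ovoid modulo \( q \).
To the best of our knowledge, the expected nonexistence for all primes greater than \( 11 \) has remained open.

We approach the prime case through expander graphs. Skresanov~\cite{skresanov} derived growth results in finite simple groups from the fact that
character ratios govern the expansion of the Cayley graph \( \Cay(G, g^G) \). We apply the same idea to the classes of \( G = \SL_2(p) \) whose elements have no eigenvalue in \( \F_p \).
If \( A \) is \( \lambda \)-uniform, then expansion says that a typical translate \( Ah \) meets such a class in \( \lambda p + O(\sqrt{\lambda p}) \) elements.
On the other hand, the size of this intersection modulo \( p \) does not depend on \( h \), and is a quadratic polynomial in the trace of the class.
The point of the paper is that \emph{the window left by expansion is too short to contain the values of a quadratic polynomial modulo \( p \).}
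The two halves of this argument are Lemmas~\ref{variance} and~\ref{congruence} of Section~\ref{sPrelim}.
The congruence extends that of De Beule, and playing a congruence against a second moment count goes back at least to the work of Ball, Govaerts and Storme~\cite{bgs} on ovoids.

The resulting inequality is precise enough to separate \( p = 11 \) from \( p = 13 \).

\begin{theorem}\label{sharp}
	The group \( \SL_2(q) \) contains a sharply transitive subset if and only if \( q \in \{ 2, 3, 5, 7, 11 \} \).
\end{theorem}

Only the prime case is new, but the other cases take a few lines and we include them.

\begin{corollary}\label{ovoids}
	The quadric \( Q(4,q) \) has a maximal partial ovoid of size \( q^2 - 1 \) if and only if \( q \in \{ 2, 3, 5, 7, 11 \} \).
\end{corollary}

The whole group \( \SL_2(p) \) is \( p \)-uniform. One might hope to replace the missing sharply transitive sets by \( \lambda \)-uniform sets with \( \lambda \) small,
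and we are not aware of any earlier lower bound on \( \lambda \) that grows with \( p \). It turns out that the whole group is optimal up to a constant factor.

\begin{theorem}\label{dense}
	Let \( p \) be an odd prime. If \( A \subseteq \SL_2(p) \) is \( \lambda \)-uniform, then \( \lambda \geq p/40 \). Equivalently, \( |A| \geq |\SL_2(p)|/40 \).
\end{theorem}

This has an application in quantum information theory. A finite set \( X \) of unitary \( p \times p \) matrices, taken up to scalars, is a \emph{\( 2 \)-design}
if for every \( p^2 \times p^2 \) matrix \( Z \) the average of \( (U \otimes U) Z (U \otimes U)^* \) over \( U \in X \) equals its average over the unitary group.
The standard example is the projective Clifford group, of order \( p^5 - p^3 \). Gross, Audenaert and Eisert~\cite{gae} studied how small a \( 2 \)-design contained in this group can be.
They gave the lower bound \( p^4 - p^2 \), which is attained by subgroups for \( p \leq 11 \), see Chau~\cite{chau}. We determine the correct order of magnitude.

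\begin{corollary}\label{clifford}
	Let \( p \) be an odd prime, and let \( X \) be a subset of the projective Clifford group in dimension \( p \).
	If \( X \) is a \( 2 \)-design, then \( |X| \geq (p^5-p^3)/40 \). Moreover, \( |X| > p^4 - p^2 \) when \( p \geq 13 \).
\end{corollary}

Theorem~\ref{sharp} can also be strengthened in a different direction. Suppose that \( a - b \) is invertible for all distinct \( a, b \in A \subseteq \SL_2(p) \).
Then the vectors \( av \), \( a \in A \), are distinct for every \( v \neq 0 \). Hence \( |A| \leq p^2-1 \), with equality exactly when \( A \) is sharply transitive.
Our last theorem shows that this bound cannot even be approached within a constant.

\begin{theorem}\label{gap}
	Let \( p \geq 13 \) be a prime, and let \( A \subseteq \SL_2(p) \) be such that \( a - b \) is invertible for all distinct \( a, b \in A \). Then
	\[ |A| \leq p^2 - \max \{ 2,\, \sqrt{p}/30 \}. \]
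\end{theorem}

For even \( q \), a maximal partial ovoid of \( Q(4,q) \) which is not an ovoid has at most \( q^2-q+1 \) points~\cite{bds}.
For odd \( q \), Govaerts, Storme and Van Maldeghem~\cite{gsv} showed that a small deficiency must be even, but this does not separate the possible sizes from \( q^2 \).
Theorem~\ref{gap} provides a growing gap over prime fields.

\begin{corollary}\label{stability}
	Let \( p \geq 13 \) be a prime. Every partial ovoid of \( Q(4,p) \) with more than \( p^2 - \max \{ 2, \sqrt{p}/30 \} \) points is contained in an elliptic quadric.
\end{corollary}

The paper is organized as follows. Section~\ref{sPrelim} lists the facts we quote and proves the two lemmas described above.
The theorems and corollaries are proved in Section~\ref{sProofs}. In Section~\ref{remarks} we discuss the constants and the limits of the method.

\section{Preliminaries}\label{sPrelim}

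We write \( \E \) for the average over a finite set, and equip complex functions on a finite group \( G \) with the inner product
\( \langle f, f' \rangle = \E_{x \in G} f(x) \overline{f'(x)} \) and the corresponding norm. Every function has an orthogonal decomposition
\( f = \sum_{\chi \in \Irr(G)} f_\chi \), where \( f_\chi \) is a linear combination of matrix coefficients of a representation affording \( \chi \).
For a conjugacy class \( C \), the random walk operator of \( \Cay(G, C) \) is
\[ (M_C f)(x) = \E_{c \in C} f(cx). \]
Its eigenvalues are the character ratios, by Schur's lemma.

\begin{proposition}[{See~\cite[Theorem~1]{zie} and~\cite[Lemma~1]{skresanov}}]\label{spectrum}
	If \( C = g^G \), then \( M_C f_\chi = (\chi(g)/\chi(1)) f_\chi \) for every function \( f \) on \( G \) and every \( \chi \in \Irr(G) \).
\end{proposition}

We call \( t \in \F_q \) \emph{nonsplit} if \( X^2 - tX + 1 \) is irreducible over \( \F_q \). Equivalently, \( t = \zeta + \zeta^{-1} \), where \( \zeta \in \F_{q^2} \),
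\( \zeta^{q+1} = 1 \) and \( \zeta \neq \pm 1 \). When \( q = p \) is an odd prime, we denote the set of nonsplit elements by \( T \).
It consists of the \( (p-1)/2 \) elements \( t \) for which \( t^2-4 \) is a nonsquare.
For \( t \in T \), the matrices of trace \( t \) form one conjugacy class \( C_t \) of \( \SL_2(p) \), and \( |C_t| = p(p-1) \).

\begin{proposition}[{Characters of \( \SL_2(p) \)~\cite[Theorem~38.1]{dornhoff}}]\label{table}
	Let \( p \geq 5 \) be a prime and \( t = \zeta + \zeta^{-1} \in T \). The nontrivial irreducible characters of \( \SL_2(p) \) take the following values on \( C_t \).
	\begin{enumerate}[(i)]
		\item The characters of degrees \( p+1 \) and \( (p+1)/2 \) vanish, and the character of degree \( p \) takes the value \( -1 \).
		\item A character of degree \( p-1 \) takes the value \( -\beta(\zeta) - \beta(\zeta)^{-1} \), where \( \beta \) is a linear character of the group of \( (p+1) \)-st roots of unity in \( \F_{p^2} \) with \( \beta^2 \neq 1 \).
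		\item The two characters \( \eta_1, \eta_2 \) of degree \( (p-1)/2 \) take values \( \pm 1 \).
	\end{enumerate}
\end{proposition}

\begin{proposition}[Weil characters~\cite{gerardin}]\label{weil}
	Each \( \eta_i \) is a constituent of a character \( \omega_i \) of degree \( p \) such that \( \omega_i \overline{\omega_i} \) is the permutation character of \( \SL_2(p) \) on \( \F_p^2 \).
\end{proposition}

A \emph{partial spread} of \( \PG(3,q) \) is a set of pairwise disjoint lines. It is a \emph{spread} if it covers all points, that is, if it has \( q^2+1 \) lines.

\begin{proposition}[Mesner~\cite{mesner}]\label{mesnerB}
	A partial spread of \( \PG(3,q) \) with more than \( q^2 - \sqrt{q} \) lines is contained in a spread.
\end{proposition}

Our first lemma is the expansion estimate. For \( A \subseteq G = \SL_2(p) \), \( h \in G \) and \( t \in T \) put
\[ n_h(t) = |Ah \cap C_t|, \qquad \mu = \frac{|A|}{p+1}, \qquad V(A) = \sum_{t \in T} \E_{h \in G} (n_h(t) - \mu)^2. \]
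Note that \( \E_h n_h(t) = |A| \cdot |C_t| / |G| = \mu \).

\begin{lemma}\label{variance}
	Let \( p \geq 5 \) be a prime and \( A \subseteq G = \SL_2(p) \). Then
	\[ V(A) \leq 2p^2(p-1) \frac{|A|}{|G|}. \]
	If \( A \) is \( \lambda \)-uniform, then \( V(A) \leq p(p-3)\lambda + (p+5)\lambda^2 \).
\end{lemma}
\begin{proof}
	Let \( f \) be the indicator function of \( A \), and let \( \alpha = |A|/|G| \). We have \( n_h(t) = |C_t| \cdot (M_{C_t} f)(h^{-1}) \), so Proposition~\ref{spectrum} gives
	\[ V(A) = \sum_{\chi \neq 1_G} w_\chi \| f_\chi \|^2, \text{ where } w_\chi = p^2(p-1)^2 \sum_{t \in T} \left| \frac{\chi(C_t)}{\chi(1)} \right|^2. \]
	We read the weights \( w_\chi \) off Proposition~\ref{table}. For the degrees \( p+1 \) and \( (p+1)/2 \) the weight is zero, and for the degree \( p \) it is \( (p-1)^3/2 \leq p^2(p-3) \).
	For the degree \( p-1 \) it is \( p^2(p-3) \), because
	\[ \frac{1}{2} \sum_{\zeta^{p+1} = 1,\ \zeta \neq \pm 1} |\beta(\zeta) + \beta(\zeta)^{-1}|^2 = \frac{2(p+1) - 8}{2} = p-3. \]
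	For \( \eta_1 \) and \( \eta_2 \) it is \( 2p^2(p-1) \). As \( \sum_{\chi \neq 1_G} \| f_\chi \|^2 = \alpha(1-\alpha) \), the first claim follows, and moreover
	\begin{equation}\label{eVar}
		V(A) \leq p^2(p-3)\alpha(1-\alpha) + p^2(p+1) \left( \| f_{\eta_1} \|^2 + \| f_{\eta_2} \|^2 \right).
	\end{equation}

	Now let \( A \) be \( \lambda \)-uniform, so \( \alpha = \lambda/p \). For all \( v, w \in \F_p^2 \), the indicator of the condition \( gv = w \) has the same average over \( g \in A \) as over \( g \in G \).
	Hence the same is true for every matrix coefficient of the permutation representation on \( \F_p^2 \).
	By Proposition~\ref{weil}, the function \( |f_{\eta_i}|^2 \) is a linear combination of such coefficients. Therefore
	\[ \| f_{\eta_i} \|^2 = \langle f, f_{\eta_i} \rangle \leq \alpha \left( \E_{a \in A} |f_{\eta_i}(a)|^2 \right)^{1/2} = \alpha \| f_{\eta_i} \|, \]
	and \( \| f_{\eta_i} \| \leq \alpha \). Substituting this into~\eqref{eVar}, we obtain
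	\[ V(A) \leq (p-3)\lambda(p-\lambda) + 2(p+1)\lambda^2 = p(p-3)\lambda + (p+5)\lambda^2. \qedhere \]
\end{proof}

The second lemma is the congruence. It holds over any finite field with at least three elements, and integers in its statement are regarded as elements of \( \F_q \).
For \( \lambda = 1 \) and odd \( q \), part~(i) is the matrix form of the congruence in~\cite{deBeule}.

\begin{lemma}\label{congruence}
	Let \( q \geq 3 \), let \( A \subseteq \SL_2(q) \), and let \( n(t) \) be the number of elements of \( A \) with trace \( t \).
	\begin{enumerate}[(i)]
		\item If \( A \) is \( \lambda \)-uniform, then \( n(t) = \lambda(t^2-3) \) for every nonsplit \( t \).
		\item Suppose that \( A \) is obtained from a sharply transitive subset of \( \GL_2(q) \) by deleting \( \delta \) elements.
		Then there are \( \Psi, N \in \F_q[X] \) of degrees exactly \( 2\delta \) and \( 2\delta+2 \), such that \( n(t) = N(t)/\Psi(t) \) for every nonsplit \( t \) with \( \Psi(t) \neq 0 \).
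	\end{enumerate}
\end{lemma}
\begin{proof}
	We treat both parts together. Let \( S = A \cup \{ m_1, \dots, m_\delta \} \) be a \( \lambda \)-uniform subset of \( \GL_2(q) \), where \( \delta = 0 \) in~(i) and \( \lambda = 1 \) in~(ii).

	Let \( F \) be a binary form of degree \( k \) over \( \F_q \), where \( 1 \leq k \leq q-1 \). In each monomial of \( F \) one of the exponents is less than \( q-1 \), so \( \sum_{w \in \F_q^2} F(w) = 0 \).
	As \( S \) is \( \lambda \)-uniform and \( F(0) = 0 \), the form \( \sum_{s \in S} F \circ s \) vanishes on \( \F_q^2 \). Its degree is less than \( q \), so it is the zero form.
	Thus the operators \( F \mapsto F \circ s \), \( s \in S \), on forms of degree \( k \) add up to zero, and so do their traces.
	The trace of \( F \mapsto F \circ s \) is the coefficient of \( z^k \) in the power series \( 1/\det(1-zs) \). Since \( |S| = -\lambda \) in \( \F_q \), we conclude that
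	\begin{equation}\label{eSeries}
		\sum_{s \in S} \frac{1}{\det(1-zs)} \equiv -\lambda \pmod{z^q}.
	\end{equation}

	Write \( [z^k] \) for the coefficient of \( z^k \), and put
	\[ u(X) = \frac{1}{1 - Xz + z^2} = \sum_{k \geq 0} U_k(X) z^k. \]
	If \( X = \xi + \xi^{-1} \), then \( U_k(X) = (\xi^{k+1} - \xi^{-k-1})/(\xi - \xi^{-1}) \). In particular \( U_q - U_{q-2} = \xi^q + \xi^{-q} = X^q \) and \( U_1 = X \), so
	\[ X^q - X = [z^q] \, (1 - z^2 - z^{q-1}) u(X). \]
	For \( t \in \F_q \), subtract from this identity its value at \( X = t \), and divide by \( X - t \). As \( u(X) - u(t) = (X-t) z u(X) u(t) \), the result is
	\[ (X-t)^{q-1} - 1 = [z^{q-1}] \, (1 - z^2 - z^{q-1}) u(t) u(X). \]
	On \( \F_q \) the left hand side is \( -1 \) at \( X = t \) and zero elsewhere. For \( a \in A \) we have \( u(\tr a) = 1/\det(1-za) \). Summing over \( A \) and using~\eqref{eSeries}, we get
	\begin{equation}\label{eCount}
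		n(t) = [z^{q-1}] \, (1 - z^2 - z^{q-1}) u(t) \left( \lambda + \sum_{j=1}^{\delta} \frac{1}{\det(1-zm_j)} \right).
	\end{equation}

	Let \( t = \zeta + \zeta^{-1} \) be nonsplit. From \( \zeta^q = \zeta^{-1} \) we find
	\[ U_{q-1}(t) = -1, \qquad U_{q-2}(t) = -t, \qquad U_{q-3}(t) = 1 - t^2. \]
	So the term \( \lambda \) contributes \( \lambda(U_{q-1}(t) - U_{q-3}(t) - 1) = \lambda(t^2-3) \) to~\eqref{eCount}, which proves~(i).

	To prove~(ii), fix \( j \) and let \( D = \det(1-zm_j) \). Consider the equation
	\[ 1 - z^2 = (a_0 + a_1 z) D + (b_0 + b_1 z)(1 - tz + z^2). \]
	It is a system of four linear equations in \( a_0, a_1, b_0, b_1 \), and \( t \) enters linearly into two columns of its matrix. Up to sign, its determinant is the resultant
	\[ \Psi_j(t) = (1 - \gamma_1 t + \gamma_1^2)(1 - \gamma_2 t + \gamma_2^2), \]
	where \( \gamma_1, \gamma_2 \neq 0 \) are the eigenvalues of \( m_j \). This polynomial has degree exactly \( 2 \).
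	If \( \Psi_j(t) \neq 0 \), then by Cramer's rule each unknown is a polynomial in \( t \) of degree at most \( 2 \), divided by \( \Psi_j(t) \).
	The contribution of \( m_j \) to~\eqref{eCount} is
	\[ [z^{q-1}] \left( (a_0 + a_1 z) u(t) + \frac{b_0 + b_1 z}{D} \right) - 1 = -a_0 - t a_1 + c_0 b_0 + c_1 b_1 - 1, \]
	where \( c_0 = [z^{q-1}] D^{-1} \) and \( c_1 = [z^{q-2}] D^{-1} \) do not depend on \( t \). It therefore equals \( N_j(t)/\Psi_j(t) \) for a polynomial \( N_j \) of degree at most \( 3 \).
	It remains to take \( \Psi = \prod_j \Psi_j \) and \( N = (X^2-3)\Psi + \sum_j N_j \Psi/\Psi_j \), where the last sum has degree at most \( 2\delta+1 \).
\end{proof}

\section{Proofs of main results}\label{sProofs}

Theorems~\ref{sharp} and~\ref{dense} will both come from the following inequality.

\begin{lemma}\label{key}
	Let \( p \geq 5 \) be a prime, and suppose that \( \SL_2(p) \) has a \( \lambda \)-uniform subset with \( \lambda < p \).
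	For \( t \in T \), let \( r_t \in \{ 0, \dots, p-1 \} \) be the residue of \( \lambda(t^2-2) \). Then
	\[ \frac{(p-5)(p-3)(11p+4)}{384} \leq \sum_{t \in T} r_t(p - r_t) \leq p(p-3)\lambda + (p+5)\lambda^2. \]
\end{lemma}
\begin{proof}
	Let \( A \) be such a subset. Then \( \mu = \lambda(p-1) \), and every translate \( Ah \) is \( \lambda \)-uniform.
	By Lemma~\ref{congruence}~(i), the integer \( Y = n_h(t) - \mu \) is congruent to \( r_t \) modulo \( p \) for every \( h \).
	Hence \( (Y - r_t)(Y - r_t + p) \geq 0 \). The average of \( Y \) over \( h \) is zero, so averaging this inequality yields \( \E_h Y^2 \geq r_t(p-r_t) \).
	The upper bound now follows from Lemma~\ref{variance}.

	For the lower bound, arrange the numbers \( \min \{ r_t, p - r_t \} \), \( t \in T \), in nondecreasing order as \( d_1, \dots, d_{(p-1)/2} \).
	Since \( p \nmid \lambda \), the polynomial \( \lambda(t^2-2) \) takes each value at most twice, and so \( i \leq 4d_i + 2 \).
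	The function \( x(p-x) \) is nonnegative and increasing on \( [0, p/2] \). Setting \( j = i - 2 \), we obtain
	\[ \sum_{t \in T} r_t(p-r_t) \geq \sum_{j=1}^{(p-5)/2} \frac{j}{4} \left( p - \frac{j}{4} \right) = \frac{(p-5)(p-3)(11p+4)}{384}. \qedhere \]
\end{proof}

\noindent\emph{Proof of Theorem~\ref{sharp}.}
For \( q = 2, 3, 5, 7, 11 \) the group \( \SL_2(q) \) contains, respectively, a cyclic group of order \( 3 \), the quaternion group, and the binary tetrahedral, octahedral and icosahedral groups.
These have order \( q^2-1 \). An element of \( \SL_2(q) \) fixing a nonzero vector is unipotent, so these subgroups act regularly on nonzero vectors.

Next let \( q = p^e \) with \( p \) prime and \( e \geq 2 \), and suppose that \( \SL_2(q) \) has a \( \lambda \)-uniform subset with \( p \nmid \lambda \).
Take \( \zeta \in \F_{q^2} \) of order \( q+1 \) and \( t = \zeta + \zeta^{-1} \). By Lemma~\ref{congruence}~(i), the element \( t^2 - 2 = \zeta^2 + \zeta^{-2} \) lies in \( \F_p \).
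Hence \( \zeta^{2p} = \zeta^{\pm 2} \), and \( q+1 \) divides \( 2(p-1) \) or \( 2(p+1) \). For odd \( p \) this contradicts \( q + 1 \geq p^2+1 > 2(p+1) \).
For \( p = 2 \) it is impossible because \( q+1 \) is odd and at least \( 5 \).

Finally, let \( q = p \geq 13 \) be a prime, and apply Lemma~\ref{key} with \( \lambda = 1 \). Its upper bound becomes \( p^2-2p+5 \), and comparing the two ends of the inequality gives
\[ 11p^3 - 468p^2 + 901p - 1860 \leq 0. \]
This fails for \( p = 41 \), where the left hand side is \( 6504 \), and for \( p \geq 43 \), where \( 11p > 468 \).
For the seven remaining primes we compute the middle sum \( \Sigma = \sum_{t \in T} r_t(p-r_t) \) directly.
The table lists the elements \( t \in T \) with \( 0 \leq t < p/2 \). Each nonzero entry is counted twice in \( \Sigma \), since \( r_{-t} = r_t \).
\begin{center}
	\footnotesize
	\begin{tabular}{c|l|l|r|r}
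		\( p \) & \( t \) & \( r_t \) & \( \Sigma \) & \( p^2-2p+5 \) \\ \hline
		13 & 3, 5, 6 & 7, 10, 8 & 224 & 148 \\
		17 & 1, 3, 4, 7 & 16, 7, 14, 13 & 360 & 260 \\
		19 & 0, 4, 5, 6, 8 & 17, 14, 4, 15, 5 & 554 & 328 \\
		23 & 0, 1, 3, 5, 7, 8 & 21, 22, 7, 0, 1, 16 & 578 & 488 \\
		29 & 1, 4, 5, 6, 8, 9, 14 & 28, 14, 23, 5, 4, 21, 20 & 1888 & 788 \\
		31 & 0, 4, 5, 8, 9, 10, 11, 14 & 29, 14, 23, 0, 17, 5, 26, 8 & 2266 & 904 \\
		37 & 3, 6, 7, 8, 10, 11, 12, 13, 18 & 7, 34, 10, 25, 24, 8, 31, 19, 26 & 4480 & 1300
	\end{tabular}
\end{center}
In every row \( \Sigma > p^2-2p+5 \), contrary to Lemma~\ref{key}.
\qed
\medskip

\noindent\emph{Proof of Theorem~\ref{dense}.}
Suppose that \( \lambda < p/40 \), so that \( p > 40 \). If \( p \leq 80 \), then \( \lambda = 1 \), which Theorem~\ref{sharp} excludes.
If \( p > 80 \), we use Lemma~\ref{key} together with \( (p-5)(p-3)(11p+4) > 11p^3 - 84p^2 \) to get
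\[ \frac{11p^3 - 84p^2}{384} < \frac{p^2(p-3)}{40} + \frac{p^2(p+5)}{1600} = \frac{41p^3 - 115p^2}{1600}. \]
This simplifies to \( 29p < 1410 \), a contradiction.
\qed
\medskip

\noindent\emph{Proof of Corollary~\ref{clifford}.}
We use the following standard facts, see~\cite{gae}. The Weyl operators \( D_v \), \( v \in \F_p^2 \), form a basis of the space of \( p \times p \) matrices.
The projective Clifford group consists of elements \( W_{b,a} \), indexed by \( b \in \F_p^2 \) and \( a \in \SL_2(p) \), which satisfy
\[ W_{b,a} D_v W_{b,a}^* = \psi([b, av]) D_{av}. \]
Here \( \psi \) is a nontrivial additive character of \( \F_p \), and \( [\cdot, \cdot] \) is a nondegenerate alternating form.
This group is a \( 2 \)-design. Hence for all \( v, v' \) the matrix
\[ \psi([b, a(v+v')]) \, D_{av} \otimes D_{av'} \]
has the same average over \( W_{b,a} \in X \) as over the whole group.

Put \( X_a = \{ b \mid W_{b,a} \in X \} \). If \( v \) and \( v' \) are linearly independent, then the average over the group is zero, and distinct \( a \) give distinct basis elements \( D_{av} \otimes D_{av'} \).
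Thus \( \sum_{b \in X_a} \psi([b, a(v+v')]) = 0 \) for every \( a \). Every nonzero vector is a sum of two independent ones, so all nontrivial Fourier coefficients of \( X_a \) vanish.
Therefore \( X_a \) is either empty or equal to \( \F_p^2 \), and \( |X| = p^2|A| \), where \( A = \{ a \mid X_a \neq \varnothing \} \).

Now take \( v' = -v \neq 0 \). The average over the group is the average of \( D_w \otimes D_{-w} \) over \( w \neq 0 \), so \( av \) is uniformly distributed among nonzero vectors as \( a \) ranges over \( A \).
This means that \( A \) is \( \lambda \)-uniform for some \( \lambda \), and \( |X| = \lambda(p^4-p^2) \). It remains to apply Theorems~\ref{sharp} and~\ref{dense}.
\qed
\medskip

In the remaining proofs we view lines of \( \PG(3,q) \) as two-dimensional subspaces of \( \F_q^2 \oplus \F_q^2 \), and denote the two summands by \( \ell \) and \( \ell' \).
The lines disjoint from both \( \ell \) and \( \ell' \) are the graphs \( \{ (v, av) \mid v \in \F_q^2 \} \) of matrices \( a \in \GL_2(q) \).
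The graphs of \( a \) and \( b \) are disjoint exactly when \( a-b \) is invertible. So the spreads containing \( \ell \) and \( \ell' \) correspond to the sharply transitive subsets of \( \GL_2(q) \).
\medskip

\noindent\emph{Proof of Theorem~\ref{gap}.}
By Theorem~\ref{sharp} we have \( |A| \leq p^2-2 \), so we may assume that \( \sqrt{p} > 60 \). Suppose that \( |A| > p^2 - \sqrt{p}/30 \), and put
\[ \delta = p^2 - 1 - |A|, \qquad m = 2\delta+2 < \sqrt{p}/15. \]
The graphs of the elements of \( A \), together with \( \ell \) and \( \ell' \), form a partial spread. By Proposition~\ref{mesnerB} it extends to a spread.
Hence \( A \), and likewise every translate \( Ah \), is obtained from a sharply transitive subset of \( \GL_2(p) \) by deleting \( \delta \) elements.

Since \( |A| \leq |\SL_2(p)|/p \), Lemma~\ref{variance} provides \( h \in \SL_2(p) \) with
\begin{equation}\label{eSmall}
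	\sum_{t \in T} (n_h(t) - \mu)^2 < 2p^2.
\end{equation}
Apply Lemma~\ref{congruence}~(ii) to \( Ah \), and let \( T' = \{ t \in T \mid \Psi(t) \neq 0 \} \). Then
\[ K = |T'| \geq (p-1)/2 - 2\delta > p/2 - m. \]
For every \( c \in \F_p \) the polynomial \( N - c\Psi \) has degree exactly \( m \), so \( n_h(t) \) takes each integer value at most \( m \) times on \( T' \).
Arrange the numbers \( |n_h(t) - \mu| \), \( t \in T' \), in nondecreasing order as \( x_1, \dots, x_K \).
At most \( 2x+1 \) integers lie within distance \( x \) of \( \mu \), and hence \( i \leq m(2x_i+1) \). As \( K - m > p/2 - 2\sqrt{p}/15 > 0.49p \), it follows that
\[ \sum_{i=1}^K x_i^2 \geq \sum_{j=1}^{K-m} \frac{j^2}{4m^2} \geq \frac{(K-m)^3}{12m^2} > \frac{225 \cdot 0.49^3}{12} p^2 > 2p^2. \]
This contradicts~\eqref{eSmall}.
\qed
\medskip

\noindent\emph{Proof of Corollaries~\ref{ovoids} and~\ref{stability}.}
The quadrangle \( Q(4,q) \) is dual to the symplectic quadrangle~\cite[3.2.1]{payneThas}. Thus its partial ovoids correspond to partial spreads of \( \PG(3,q) \)
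which consist of totally isotropic lines of a fixed symplectic form. We call such partial spreads \emph{symplectic}.
The following reduction to \( \SL_2(q) \) is known, cf.~\cite{gsv,cds}.

Let \( \mathcal{S} \) be a maximal symplectic partial spread with \( q^2 - \sqrt{q} < |\mathcal{S}| < q^2+1 \).
By Proposition~\ref{mesnerB}, some line \( \ell \) is disjoint from all members of \( \mathcal{S} \). By maximality \( \ell \) is not totally isotropic, so the space is the direct sum of \( \ell \) and \( \ell' = \ell^\perp \).
The polarity preserves disjointness of lines and fixes each member of \( \mathcal{S} \), hence \( \ell' \) is also disjoint from all of them.
Choose bases of \( \ell \) and \( \ell' \) in which the form is
\[ ((v,w), (v',w')) \mapsto \det(v,v') - \det(w,w'). \]
The graph of \( a \) is totally isotropic exactly when \( \det a = 1 \). So \( \mathcal{S} \) consists of the graphs of the elements of a set \( A \subseteq \SL_2(q) \) with pairwise invertible differences.

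If \( |\mathcal{S}| = q^2-1 \), then \( A \) is sharply transitive. Conversely, the graphs of a sharply transitive subset of \( \SL_2(q) \) cover all points outside \( \ell \cup \ell' \).
The only lines inside \( \ell \cup \ell' \) are \( \ell \) and \( \ell' \), which are not totally isotropic, so these graphs form a maximal symplectic partial spread.
Corollary~\ref{ovoids} now follows from Theorem~\ref{sharp}.

For Corollary~\ref{stability}, extend the given partial ovoid to a maximal one, which has more than \( p^2 - \sqrt{p} \) points.
If it were not an ovoid, the corresponding set \( A \) would contradict Theorem~\ref{gap}.
Finally, every ovoid of \( Q(4,p) \) with \( p \) prime is an elliptic quadric, by the theorem of Ball, Govaerts and Storme~\cite{bgs}.
\qed

\section{Final remarks}\label{remarks}

The lower bound in Lemma~\ref{key} uses nothing about \( \lambda(t^2-2) \) except its degree, and for large \( p \) one can do better.
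Up to the two points \( t = \pm 2 \), the indicator of \( T \) is \( (1 - \epsilon(t^2-4))/2 \), where \( \epsilon \) is the quadratic character.
Weil's bound for mixed character sums therefore gives
\[ \sum_{t \in T} e^{2\pi i k r_t/p} = O(\sqrt{p}) \text{ whenever } p \nmid k, \]
with an absolute implied constant. So the numbers \( r_t/p \) become equidistributed in \( [0,1] \), uniformly in \( \lambda < p \), and the middle sum in Lemma~\ref{key} is \( (1/12 + o(1))p^3 \).
The density \( \alpha = \lambda/p \) then satisfies \( \alpha + \alpha^2 \geq 1/12 - o(1) \). Hence for large \( p \) the constant \( 1/40 \) in Theorem~\ref{dense} and Corollary~\ref{clifford} can be replaced by \( 1/13 \).
We do not know whether \( \SL_2(p) \) has any proper uniform subset when \( p \) is large.

The sets in Theorem~\ref{gap} are the independent sets of the normal Cayley graph of \( \SL_2(p) \) whose connection set consists of the nontrivial unipotent elements.
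The least eigenvalue of its random walk operator is \( -1/(p-1) \), so the eigenvalue bound applied to this graph alone returns only the trivial estimate \( |A| \leq p^2-1 \).
The improvement comes from the expansion of the other graphs \( \Cay(G, C_t) \).

The classes \( C_t \) also give the natural lower bound. Suppose that \( a, b \in C_t \) and \( av = bv \) for some \( v \neq 0 \).
Then \( a(av) = t\,av - v = b(av) \), and since \( v, av \) is a basis, \( a = b \). Thus for \( p \geq 13 \) the independence number lies between \( p^2 - p \) and \( p^2 - \sqrt{p}/30 \).
It would be interesting to know whether it equals \( p^2 - p \) for large \( p \). Our argument stops at a deficiency of order \( \sqrt{p} \),
since the degree alone does not prevent a rational function of larger degree from having its values in the window left by expansion.

For \( q = p^e \) with \( e \geq 2 \), the proof of Theorem~\ref{sharp} shows that \( p \) divides \( \lambda \) for every \( \lambda \)-uniform subset of \( \SL_2(q) \).
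We have not proved an analogue of Theorem~\ref{dense} for these fields. Along the present lines it would require congruences modulo higher powers of \( p \).

\end{document}
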